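\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rd}[1]{\langle #1\rangle}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\Dtwo}{\mathbf{\Delta}^0_2}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}
\mainmatter

\title{Equivalence for Multitape Automata\\ on Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equivalence for Multitape Automata on Infinite Words}
\institute{}
\maketitle

\begin{abstract}
We show that equivalence of deterministic multitape automata on infinite words is decidable whenever one of the two relations is both $F_\sigma$ and $G_\delta$. This covers safety, reachability and all weak acceptance conditions. The algorithm takes polynomial time for each fixed number of tapes. It follows that one can decide whether two deterministic finite-state processes with several input channels compute the same function on infinite streams.

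Neither half of the hypothesis suffices alone. For deterministic B\"uchi automata with two tapes, where L\"oding and Spinrath proved undecidability, we show that equivalence is $\Pi^1_1$-complete. The exact complexity of the decidable case for an unbounded number of tapes remains open.
\end{abstract}

\section{Introduction}

A deterministic multitape automaton reads several words from left to right, with its state selecting the word that supplies the next letter. The model goes back to Rabin and Scott \cite{RS}. Inclusion between such automata is undecidable \cite{FR}, and their \textbf{equivalence problem} stood open for three decades. Bird solved it for two tapes \cite{Bird}, and Harju and Karhum\"aki solved it in general \cite{HK}. For a fixed number of tapes, Worrell gave a randomised polynomial-time algorithm \cite{Worrell}, and Arvind, Chatterjee and Mukhopadhyay gave a deterministic one \cite{ACM}.

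These results concern finite words. A program that waits on one channel at a time, such as a process in a Kahn network \cite{Kahn}, is normally meant to run forever. On infinite words, L\"oding and Spinrath showed that equivalence is undecidable for deterministic automata with two tapes and a B\"uchi condition \cite{LS}. For nondeterministic automata it is $\Pi^1_2$-complete \cite{Finkel}. This leaves the deterministic automata whose conditions lie below B\"uchi: safety, reachability and their Boolean combinations, known as \textbf{weak} conditions. To our knowledge, decidability was not known for any of them.

The closest positive result is that of L\"oding and Repke, who reduce equivalence of weak deterministic pushdown automata to the corresponding problem on finite words \cite{LR}. With one input tape, both automata pass through the same prefixes of the input. With several tapes, they may drift arbitrarily far apart, and either may abandon a tape for good. We therefore compare them on ultimately periodic inputs, represented by finite words as in \cite{CNP}. For ordinary $\omega$-automata such inputs suffice because the symmetric difference of two regular languages is regular. Multitape automata lack this closure property, and the main work is to replace it. We show that, if there were counterexamples but no periodic ones, inserting loops of the two automata in turn would make acceptance alternate more often than a weak automaton permits.

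We obtain the following results. Here $\Dtwo$ is the class of sets that are both $F_\sigma$ and $G_\delta$, and $\Pi^1_1$ is the level of the analytical hierarchy.
\begin{itemize}
\item The boundary of decidability in the Borel hierarchy lies exactly at $\Dtwo$. The entries without a citation in the table are proved here.
\begin{center}\small
\begin{tabular}{l||c|c|c}
 & \;Finite words\; & \;Weak ($\Dtwo$)\; & B\"uchi ($G_\delta$)\\ \hline
Equivalence decidable & yes \cite{HK} & yes & no \cite{LS}\\
Complexity, $k\geq 2$ tapes fixed\; & in P \cite{ACM} & in P & \;$\Pi^1_1$-complete\\
Ultimately periodic tests suffice\; & -- & yes & no
\end{tabular}
\end{center}
\item Equality of the stream functions computed by deterministic finite-state processes with $k$ inputs is decidable, in polynomial time for fixed $k$. The processes need not read all of their inputs or keep producing output.
\end{itemize}

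\section{Automata on Tuples of Streams}

Fix a finite alphabet $\Sigma$ with at least two letters, and a letter $a\in\Sigma$. The \textbf{inputs} form the space $X:=(\Sigma^\omega)^k$, with the product topology. Tuples are concatenated componentwise. For $w\in(\Sigma^*)^k$ and $z\in X$, we write $w^\omega z$ for the limit of the inputs $w^nz$. Its $i$-th component is $w_i^\omega$ if $w_i$ is non-empty, and $z_i$ otherwise.

\begin{definition}[Automaton]
A \textbf{$k$-tape automaton} $A$ is a tuple $(Q,q_0,\tau,\delta,\Omega)$, where
\begin{itemize}
\item $Q$ is a finite set of states, with initial state $q_0$;
\item $\tau:Q\to\{1,\ldots,k\}$ selects the tape to be read;
\item $\delta:Q\times\Sigma\to Q$ is the transition function;
\item $\Omega:Q\to\mathbb{N}$ assigns priorities.
\end{itemize}
In state $q$, the automaton consumes the next letter $b$ of tape $\tau(q)$ and moves to $\delta(q,b)$. Each $x\in X$ thus has a unique infinite run from $q_0$. We put $A(x):=1$ if the greatest priority seen infinitely often is even, and $A(x):=0$ otherwise. The relation of $A$ is $R(A):=\{x\mid A(x)=1\}$.
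\end{definition}
Two automata are \textbf{equivalent} if they have the same relation. A \textbf{B\"uchi} automaton is one with priorities in $\{1,2\}$. We assume that all states are reachable.

For a finite path $\pi$ in the transition graph, let $\rd{\pi}\in(\Sigma^*)^k$ be the tuple that it consumes. If $\pi$ leads from $q_0$ to $q$, then the run on $\rd{\pi}z$ is $\pi$ followed by the run from $q$ on $z$. A \textbf{loop} at $q$ is a non-empty path $\ell$ from $q$ to $q$. For such $\pi$ and $\ell$, the run on $\rd{\pi}\rd{\ell}^\omega z$ is $\pi\ell^\omega$, and
\begin{equation}\label{eq:pump}
A(\rd{\pi}\rd{\ell}^nz)=A(\rd{\pi}z)\qquad\text{for all $n\in\mathbb{N}$ and $z\in X$.}
\end{equation}

\begin{remark}\label{rem:conv}
The automata of \cite{LS} have silent moves and missing transitions, and an accepting run must consume every tape. They translate into ours in polynomial time. Send missing transitions to a rejecting sink. Let silent moves read and ignore a letter from one extra tape, which replaces a relation $R$ by $R\times\Sigma^\omega$. Finally, divide the run into rounds, in each of which we wait for the original tapes to be read in turn. Display priority $p+2$ at the end of a round whose greatest priority was $p$, and priority $1$ at all other times. Our results therefore hold under that convention as well.
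\end{remark}

By a \textbf{component} we mean a strongly connected component of the transition graph. Every run eventually stays in one component, its \textbf{final} component. A loop is accepting if its greatest priority is even, and rejecting otherwise.

\begin{definition}[Weak Automaton]
An automaton $A$ is \textbf{weak} if no component contains both an accepting and a rejecting loop. The \textbf{height} $\hgt_A(x)$ is the number of states reachable from the final component of the run on $x$.
\end{definition}
For weak $A$, the value $A(x)$ depends only on this final component.

\begin{lemma}[Semicontinuity]\label{lem:semi}
Let $A$ be weak. Every $x\in X$ has an open neighbourhood in which all $y$ satisfy $\hgt_A(y)\leq\hgt_A(x)$, with strict inequality if $A(y)\neq A(x)$.
\end{lemma}
Take the neighbourhood $\rd{\pi}X$, where $\pi$ is a prefix of the run on $x$ that ends in its final component $C$. The run on any $y\in\rd{\pi}X$ has a final component reachable from $C$. If this is $C$, then $y$ has the same height and value as $x$. Otherwise $C$ cannot be reached from it, and the height is smaller. \qed

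\medskip
As for one tape \cite{Landweber,Wagner}, weakness depends only on the relation.

\begin{theorem}[Weakness]\label{thm:weak}
$R(A)$ is $\Dtwo$ if and only if $A$ is weak. This can be checked in polynomial time.
\end{theorem}
The inputs whose run visits a given component form an open set. Those whose run has a given final component form a finite Boolean combination of these sets. Hence $R(A)$ is $\Dtwo$ when $A$ is weak.

Conversely, let a component $C$ contain loops of both kinds. All loops through every state of $C$ are of the same kind. Choose a loop $\ell$ in $C$ of the other kind, say at $q$. Choose also a loop $m$ at $q$ through every state of $C$, and a path $\pi$ from $q_0$ to $q$. Every tape read by $\ell$ is read by $m$. For $\xi\in\{0,1\}^\omega$, let $\rho_\xi$ be the infinite path that follows $\pi$ and then takes $\ell$ for each $0$ in $\xi$ and $m$ for each $1$. Define $\Phi(\xi)\in X$ by letting its $i$-th component be
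\begin{itemize}
\item the infinite word that $\rho_\xi$ consumes on tape $i$, if $\ell$ reads this tape;
\item $\rd{\pi}_i\rd{m}_i^\omega$, if $m$ reads tape $i$ and $\ell$ does not;
\item $\rd{\pi}_i a^\omega$ otherwise.
\end{itemize}
Then $\Phi$ is continuous and the run on $\Phi(\xi)$ is $\rho_\xi$. So the set of sequences with infinitely many $1$s is the preimage of $R(A)$ or of its complement. That set is not $F_\sigma$, by Baire's theorem, so $R(A)$ is not $\Dtwo$.

To check weakness, determine for each state $q$ whether it lies on a loop with no priority above $\Omega(q)$. The automaton is weak exactly when, within each component, the priorities of these states have the same parity. \qed

\section{Periodic Inputs}

A deterministic $k$-tape automaton \textbf{on finite words} works in the same way on a tuple $(u_1{\dashv},\ldots,u_k{\dashv})$, where $\dashv$ is an endmarker. It accepts if it consumes the whole tuple and ends in a designated accepting state. We use the following result.

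\begin{theorem}[Finite Words \cite{HK,ACM}]\label{thm:finite}
Equivalence of deterministic $k$-tape automata on finite words is decidable, with $k$ part of the input. For each fixed $k$, it is decidable in deterministic polynomial time.
\end{theorem}
The second statement is the case of weights $0$ and $1$ in \cite[Theorem~2]{ACM}.

One cannot simply apply this to the finite prefixes of runs. For example, let $A$ and $B$ both read two tapes and enter a rejecting sink on seeing a $1$. Let $A$ read the tapes in the order $1,2,1,2,\ldots$ and $B$ in the order $1,2,2,1,2,2,\ldots$. Over $\{0,1\}$, both define $\{(0^\omega,0^\omega)\}$. Yet on $(0^n1,0^n)$, with $n\geq 1$, the first reaches its sink while the second runs out of input.

Theorem~\ref{thm:finite} does apply once we fix how the input continues. A \textbf{period} is a tuple $v\in(\Sigma^+)^k$. We write $v^\omega:=(v_1^\omega,\ldots,v_k^\omega)$ and call the inputs $uv^\omega$, for $u\in(\Sigma^*)^k$, \textbf{ultimately periodic}.

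\begin{theorem}[Fixed Period]\label{thm:period}
Given $k$-tape automata $A,B$ and a period $v$, one can decide whether $A(uv^\omega)=B(uv^\omega)$ for all $u\in(\Sigma^*)^k$. For fixed $k$, this takes polynomial time.
\end{theorem}
We build a deterministic automaton $A_v$ on finite words that accepts $u$ exactly when $A(uv^\omega)=1$. It stores a state $q$ of $A$ and, for each tape $i$ whose endmarker it has read, a position in $v_i$. Let $i=\tau(q)$.

If tape $i$ is unfinished, $A_v$ reads it. A letter of $\Sigma$ is passed to $A$, while $\dashv$ sets the position in $v_i$ to its first letter. If tape $i$ is finished, $A_v$ makes an internal move: it passes the current letter of $v_i$ to $A$ and advances the position cyclically.

Internal moves are deterministic, so we can compute their effect in advance. From a given state, they either lead to a state that reads, or enter a cycle. In the first case we skip them. In the second, the greatest priority on the cycle determines $A(uv^\omega)$, and we let $A_v$ consume its unfinished tapes in order and give this verdict. As $u$ is finite, the second case eventually occurs.

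The automaton $A_v$ has at most $|Q|\prod_i(|v_i|+1)+2^{k+1}$ states. Now apply Theorem~\ref{thm:finite} to $A_v$ and $B_v$. \qed

\medskip
It is not evident that ultimately periodic inputs reveal every difference between two weak automata. For inclusion, they do not.

\begin{theorem}\label{thm:incl}
There are weak two-tape automata $A,B$ with $R(A)\not\subseteq R(B)$ such that every ultimately periodic element of $R(A)$ lies in $R(B)$.
\end{theorem}
Let $\Sigma=\{0,1\}$ and let $\mu$ be the morphism $0\mapsto 01$, $1\mapsto 10$. Let $A$ accept $(x,y)$ if $x=y$, and let $B$ accept it if $y\neq\mu(x)$. Each automaton just waits for a mismatch, so both are weak. The set $R(A)\setminus R(B)$ consists of the pairs $(x,x)$ with $x=\mu(x)$. Such an $x$ is the Thue--Morse word or its complement, and neither is ultimately periodic. \qed

\section{Lassos and Inserted Loops}

Equivalence differs from inclusion in being symmetric, which lets us use loops of both automata. We first restrict the loops to a small family.

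\begin{definition}[Lasso]
For each state $q$ of $A$ and each set $I$ of tapes, choose a shortest loop at $q$ that reads only tapes in $I$, if there is one. These are the \textbf{basic loops} of $A$. A \textbf{lasso} of $A$ is an input $\rd{\pi}\rd{\ell}^\omega z$, where $\pi$ is a path from $q_0$ to some $q$, $\ell$ is a basic loop at $q$, and $z\in X$.
\end{definition}
There are at most $2^k|Q|$ basic loops, each of length at most $|Q|$. A lasso may still be aperiodic on the tapes that its loop does not read.

\begin{lemma}[Approximation]\label{lem:approx}
Let $V$ be an open neighbourhood of $x\in X$. There are a prefix $\pi$ of the run of $A$ on $x$, ending at a state $q$ of its final component, and a basic loop $\ell$ at $q$ such that, writing $x=\rd{\pi}z$, we have $\rd{\pi}\rd{\ell}^\omega z\in V$.
\end{lemma}
Choose $n$ such that $V$ contains every input agreeing with $x$ on the first $n$ letters of each tape. Let $I$ be the set of tapes that the run reads infinitely often. Take $\pi$ to end at a state $q$ visited infinitely often, after at least $n$ letters of each tape in $I$ have been read. A late part of the run is a loop at $q$ reading only tapes in $I$, so there is a basic loop $\ell$ with the same property. The resulting lasso equals $x$ on the tapes outside $I$, and agrees with it on the first $n$ letters of the others. \qed

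\begin{theorem}[Lasso Counterexamples]\label{thm:lasso}
Two weak automata that agree on the lassos of both are equivalent.
\end{theorem}
Suppose that $A$ and $B$ agree on all these lassos but are not equivalent. Put $h:=\hgt_A+\hgt_B$. Among the inputs on which they differ, fix $x$ with $h(x)$ minimal. The set
\[W:=\{y\in X\mid h(y)<h(x)\}\]
is open by Lemma~\ref{lem:semi}, and $A$ and $B$ agree on $W$. Our first claim is that, near $x$, inserting a loop of one automaton makes the other adopt its verdict.

\begin{claim}[Insertion]
For every open $V\ni x$, there are an open $G\ni x$ and a continuous map $\iota:G\to V$ such that
\begin{equation}\label{eq:ins}
A(\iota y)=B(\iota y)=A(y)\qquad\text{for all }y\in G.
\end{equation}
The same holds with $A$ and $B$ exchanged.
\end{claim}
Shrink $V$ so that it lies in the neighbourhoods of $x$ that Lemma~\ref{lem:semi} provides for $A$ and for $B$. Lemma~\ref{lem:approx} gives a decomposition $x=\rd{\pi}z$ and a lasso $y^*=\rd{\pi}\rd{\ell}^\omega z\in V$ of $A$. The runs of $A$ on $x$ and $y^*$ have the same final component. As the automata agree on lassos,
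\[B(y^*)=A(y^*)=A(x)\neq B(x).\]
Hence $\hgt_B(y^*)<\hgt_B(x)$, while $\hgt_A(y^*)=\hgt_A(x)$. So $y^*$ lies in the open set $V\cap W$, and we can fix $n$ with $\rd{\pi}\rd{\ell}^nz\in V\cap W$.

On the open set $\rd{\pi}X$, define the continuous map
\[\iota(\rd{\pi}z'):=\rd{\pi}\rd{\ell}^nz',\]
and restrict it to $G:=\iota^{-1}(V\cap W)$. This set is open and contains $x$. For $y\in G$, we have $A(\iota y)=A(y)$ by (\ref{eq:pump}), and $B(\iota y)=A(\iota y)$ because $\iota y\in W$. The hypotheses are symmetric in $A$ and $B$, so the claim is proved.

We call the maps of the two kinds \textbf{$A$-insertions} and \textbf{$B$-insertions}. To count the alternations that they produce, we use a variant of the residues from Hausdorff's difference hierarchy (see \cite[Section~22.E]{Kechris}). With a bar denoting closure in $X$, define, for $b\in\{0,1\}$,
\[E^b_0:=\{y\mid A(y)=B(y)=b\},\qquad E^b_{n+1}:=E^b_0\cap\cl{E^{1-b}_n}.\]

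\begin{claim}[Invariance]
An insertion $\iota$ of either kind, with domain $G$, maps $G\cap E^b_n$ into $E^b_n$ and maps $G\cap\cl{E^b_n}$ into $\cl{E^b_n}$.
\end{claim}
For given $n$ and $b$, the second assertion follows from the first, since $G$ is open and $\iota$ is continuous. We prove the first by induction on $n$. For $n=0$ it is immediate from (\ref{eq:ins}) or its counterpart for $B$. If $y\in G\cap E^b_{n+1}$, then $\iota y\in E^b_0$ by the case $n=0$, and $\iota y\in\cl{E^{1-b}_n}$ by the second assertion for $n$. Thus $\iota y\in E^b_{n+1}$.

\begin{claim}[Alternation]
For every $n$, we have $x\in\cl{E^0_n}\cap\cl{E^1_n}$.
\end{claim}
We use induction on $n$. Let $b=A(x)$, let $V\ni x$ be open, and take an $A$-insertion $\iota$ into $V$. By (\ref{eq:ins}), $\iota x\in E^b_0$. If $n>0$, then $x\in\cl{E^{1-b}_{n-1}}$ by the induction hypothesis, so $\iota x\in\cl{E^{1-b}_{n-1}}$ by invariance. In either case $\iota x\in V\cap E^b_n$. As $V$ was arbitrary, $x\in\cl{E^b_n}$. The same argument with $B$-insertions treats the value $1-b=B(x)$.

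In particular, every $E^b_n$ is non-empty. However, each $y\in E^b_n$ has $\hgt_A(y)\geq n$. This follows by induction: a point of $E^b_{n+1}$ is a limit of points of $E^{1-b}_n$, on which $A$ takes the other value, and those close enough to it have smaller height by Lemma~\ref{lem:semi}. Taking $n$ greater than the number of states of $A$ gives a contradiction. This proves Theorem~\ref{thm:lasso}. \qed

\section{A Finite Set of Periods}

On a lasso, one of the two runs is ultimately periodic. We now make the other run ultimately periodic as well, without disturbing the first.

\begin{definition}[Phase Graph]
Let $\ell$ be a basic loop of $A$, let $c:=\rd{\ell}$, and let $I$ be the set of tapes that $\ell$ reads. Number the letters of each $c_i$ from $0$. The \textbf{phase graph} $B\times\ell$ has as vertices the pairs $(q,e)$, where $q$ is a state of $B$ and $e\in\prod_{i\in I}\mathbb{Z}/|c_i|$. For $i=\tau_B(q)$, the edges from $(q,e)$ read tape $i$, as follows.
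\begin{itemize}
\item If $i\in I$, there is a single edge. It consumes the letter of $c_i$ at position $e_i$, updates $q$ by $\delta_B$, and increments $e_i$.
\item If $i\notin I$, there is an edge to $(\delta_B(q,b),e)$ consuming $b$, for every $b\in\Sigma$.
\end{itemize}
\end{definition}
For each vertex of $B\times\ell$ and each set $J$ of tapes, choose a shortest loop $m$ at that vertex reading only tapes in $J$, if there is one. Associate with $\ell$ and $m$ the period $v$ given by
\[
v_i:=\begin{cases}
c_i & \text{if } i\in I,\\
\rd{m}_i & \text{if $i\notin I$ and $m$ reads tape $i$},\\
a & \text{otherwise.}
\end{cases}
\]
Let $P(A,B)$ consist of all these periods, together with those obtained by exchanging $A$ and $B$. If each automaton has at most $N$ states, a phase graph has at most $N^{k+1}$ vertices. So $P(A,B)$ has at most $2\cdot 4^kN^{k+2}$ elements, whose components have length at most $N^{k+1}$. For fixed $k$, breadth-first search computes it in polynomial time.

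\begin{theorem}[Periodic Counterexamples]\label{thm:test}
Weak automata $A$ and $B$ are equivalent if and only if $A(uv^\omega)=B(uv^\omega)$ for all $v\in P(A,B)$ and $u\in(\Sigma^*)^k$.
\end{theorem}
Suppose that they are not equivalent. By Theorem~\ref{thm:lasso} and symmetry, we may assume that they differ on a lasso $y=\rd{\pi}\rd{\ell}^\omega z$ of $A$. Let $c$ and $I$ be as above, and let $J$ be the set of tapes that $B$ reads infinitely often on $y$.

From some time on, the run of $B$ on $y$ is in its final component, reads only tapes in $J$, and has consumed $\rd{\pi}_i$ for every $i\in J$. From then on it traces a path in $B\times\ell$. Indeed, for $i\in I\cap J$ we take $e_i$ to be the number of letters consumed beyond $\rd{\pi}_i$, modulo $|c_i|$, and for $i\in I\setminus J$ we take $e_i=0$.

Let $\rho$ be a prefix of the run that extends past this time and ends at a vertex visited infinitely often. There is a loop at that vertex reading only tapes in $J$. Let $m$ be the chosen one, which we also regard as a loop of $B$, and let $v\in P(A,B)$ be the period of $\ell$ and $m$. Define
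\[
y'_i:=\begin{cases}
y_i & \text{if } i\in I,\\
\rd{\rho}_i\rd{m}_i^\omega & \text{if $i\notin I$ and $m$ reads tape $i$},\\
p_i\,a^\omega & \text{otherwise},
\end{cases}
\]
where $p_i$ is the longer of the two prefixes $\rd{\pi}_i$ and $\rd{\rho}_i$ of $y_i$. Then $y'=uv^\omega$ for some $u$. Both $\rd{\pi}$ and $\rd{\rho}$ are prefixes of $y'$: in the second case $i\in J$, so $\rd{\rho}_i$ extends $\rd{\pi}_i$.

Since $y'$ equals $y$ on the tapes in $I$, the run of $A$ on $y'$ is still $\pi\ell^\omega$. If $m$ reads a tape $i\in I$, then $i\in J$, and the edges of the phase graph ensure that $\rd{\rho}_i\rd{m}_i^\omega=y_i$. Hence the run of $B$ on $y'$ is $\rho m^\omega$, which has the same final component as its run on $y$. We conclude that $A(y')=A(y)\neq B(y)=B(y')$. \qed

\begin{theorem}[Decidability]\label{thm:main}
Given $k$-tape automata $A$ and $B$, one can check in polynomial time whether at least one of $R(A)$ and $R(B)$ is $\Dtwo$. When this holds, one can decide whether $R(A)=R(B)$. For each fixed $k$, the algorithm takes deterministic polynomial time.
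\end{theorem}
Test both automata for weakness by Theorem~\ref{thm:weak}. If exactly one is weak, then exactly one relation is $\Dtwo$, so the relations differ. If both are weak, compute $P(A,B)$ and apply Theorem~\ref{thm:period} to each of its elements. By Theorem~\ref{thm:test}, the automata are equivalent exactly when all these tests succeed. \qed

\section{Stream Functions and Completeness Results}

We first apply Theorem~\ref{thm:main} to machines with output, and then show that its hypothesis cannot be relaxed to $G_\delta$ or to $F_\sigma$.

\begin{definition}[Process]
A \textbf{process} with $k$ inputs is a tuple $T=(Q,q_0,\tau,\delta,o)$, where the first four entries are as for an automaton and $o:Q\times\Sigma\to\Sigma^*$ labels transitions with output. For $x\in X$, the finite or infinite word $T(x)$ is the concatenation of the outputs along the run on $x$.
\end{definition}
Steps that write without reading can be modelled with an extra tape, as in Remark~\ref{rem:conv}. Several output channels can be compared one at a time.

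\begin{theorem}[Equality of Stream Functions]\label{thm:proc}
Given processes $S$ and $T$ with $k$ inputs, one can decide whether $S(x)=T(x)$ for all $x\in X$. For fixed $k$, this takes polynomial time.
\end{theorem}
Let $A_T$ be the automaton with $k+1$ tapes that simulates $T$ on the first $k$ and compares each output letter with the next letter of the last tape. A mismatch leads to a sink of priority $1$. All other states have priority $0$. Then $A_T$ is weak, and it accepts $(x,y)$ exactly when $T(x)$ is a prefix of $y$, possibly the whole of $y$. As $|\Sigma|\geq 2$, the word $T(x)$ is the longest common prefix of all such $y$. So $S$ and $T$ compute the same function if and only if $R(A_S)=R(A_T)$, and Theorem~\ref{thm:main} applies. \qed

\medskip
For the lower bound, recall that $E\subseteq\Gamma^*\times\Gamma^*$ is \textbf{automatic} if a finite automaton recognises it by reading the two words in lockstep, with the shorter one padded. Kuske and Lohrey proved that the existence of an infinite path $w_1\mathrel{E}w_2\mathrel{E}\cdots$ in a given automatic relation is $\Sigma^1_1$-hard, even when $E$ is the child relation of a tree \cite{KL}.

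\begin{theorem}[Completeness for B\"uchi Automata]\label{thm:hard}
Equivalence of deterministic two-tape B\"uchi automata is $\Pi^1_1$-complete.
\end{theorem}
Acceptance is arithmetical in the input, so the problem is in $\Pi^1_1$. For hardness we use two runs that switch between two modes and may merge. This device is due to L\"oding and Spinrath \cite{LS}, who adapted it from \cite{BGHH}. In their construction both modes test the same block of input. We let them test overlapping blocks, so that together they check an infinite path.

Given $E$, take $\Sigma=\Gamma\cup\{\#\}$ and regard an input as
\[(\,w_1\#w_3\#w_5\#\cdots,\quad w_2\#w_4\#w_6\#\cdots\,).\]
An automaton is \textbf{at position $j$} when it has consumed exactly $w_1\#,\ldots,w_{j-1}\#$ and is about to begin a test. It remembers the parity of $j$. The test consumes $w_j\#$ and $w_{j+1}\#$, which lie on different tapes, and determines in lockstep whether $w_j\mathrel{E}w_{j+1}$.
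\begin{itemize}
\item If so, the automaton proceeds to position $j+2$.
\item If not, it also consumes $w_{j+2}\#$ and proceeds to position $j+3$.
\end{itemize}
On arrival, it displays priority $2$ once if the test failed or $j$ is odd. At all other times it displays priority $1$. Let $A$ start at position $1$, and let $B$ consume $w_1\#$ and start at position $2$.

If $w_1,w_2,\ldots$ is an infinite $E$-path, no test fails. Then $A$ visits the odd positions and accepts, while $B$ visits the even positions and rejects.

Conversely, suppose that $A$ and $B$ differ on some input. One of them accepts, so both tapes contain infinitely many $\#$, and both automata complete infinitely many tests. They never visit the same position, since they would behave alike afterwards. The rejecting automaton eventually has only successful tests at even positions. It therefore visits every sufficiently large even position. The other automaton must then eventually visit only odd positions. A failed test changes parity, so its tests too are eventually successful, and it visits every sufficiently large odd position. Hence $w_j\mathrel{E}w_{j+1}$ for all large $j$.

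Thus $A$ and $B$ are equivalent exactly when $E$ has no infinite path. Their accepting runs consume both tapes, so the reduction also applies under the convention of \cite{LS}. \qed

\medskip
These relations are $G_\delta$, since seeing priority $2$ at least $n$ times is an open condition. Adding $1$ to all priorities complements them, which gives the same lower bound for $F_\sigma$ relations.

\begin{corollary}
There are inequivalent deterministic two-tape B\"uchi automata that agree on every computable input, and hence on every ultimately periodic input.
\end{corollary}
Otherwise, inequivalence would amount to the existence of a computable counterexample. That is an arithmetical property, contradicting Theorem~\ref{thm:hard}. \qed

\begin{corollary}
It is $\Pi^1_1$-complete whether two processes with two inputs produce infinite output on the same inputs.
\end{corollary}
The upper bound is as before. For the lower bound, turn a B\"uchi automaton into a process that writes one letter at each visit to priority $2$. \qed

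\section{Future Work}
The decidability of equivalence is now determined at each Borel level. The following questions remain:
\begin{itemize}
\item the complexity for weak automata when the number of tapes is part of the input, where our construction is exponentially large while the problem on finite words is in coNP \cite{HK,Worrell};
\item whether the bound $N^{k+1}$ on the length of the periods can be made polynomial in both $N$ and $k$;
\item an extension of Theorem~\ref{thm:proc} to processes that assemble their output in string registers.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACM}
Arvind, V., Chatterjee, A., Mukhopadhyay, P.: Trading determinism for noncommutativity in Edmonds' problem. In: FOCS (2024). arXiv:2404.07986

\bibitem{Bird}
Bird, M.: The equivalence problem for deterministic two-tape automata. J. Comput. Syst. Sci. \textbf{7} (1973) 218--236

\bibitem{BGHH}
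B\"ohm, S., G\"oller, S., Halfon, S., Hofman, P.: On B\"uchi one-counter automata. In: STACS (2017)

\bibitem{CNP}
Calbrix, H., Nivat, M., Podelski, A.: Ultimately periodic words of rational $\omega$-languages. In: MFPS (1993)

\bibitem{Finkel}
Finkel, O.: Highly undecidable problems for infinite computations. RAIRO Theor. Inform. Appl. \textbf{43} (2009) 339--364

\bibitem{FR}
Fischer, P.C., Rosenberg, A.L.: Multitape one-way nonwriting automata. J. Comput. Syst. Sci. \textbf{2} (1968) 88--101

\bibitem{HK}
Harju, T., Karhum\"aki, J.: The equivalence problem of multitape finite automata. Theor. Comput. Sci. \textbf{78} (1991) 347--355

\bibitem{Kahn}
Kahn, G.: The semantics of a simple language for parallel programming. In: IFIP Congress (1974) 471--475

\bibitem{Kechris}
Kechris, A.S.: Classical Descriptive Set Theory. Springer (1995)

\bibitem{KL}
Kuske, D., Lohrey, M.: Some natural decision problems in automatic graphs. J. Symb. Log. \textbf{75} (2010) 678--710

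\bibitem{Landweber}
Landweber, L.H.: Decision problems for $\omega$-automata. Math. Syst. Theory \textbf{3} (1969) 376--384

\bibitem{LR}
L\"oding, C., Repke, S.: Regularity problems for weak pushdown $\omega$-automata and games. In: MFCS (2012)

\bibitem{LS}
L\"oding, C., Spinrath, C.: Decision problems for subclasses of rational relations over finite and infinite words. Discrete Math. Theor. Comput. Sci. \textbf{21}(3) (2019). arXiv:1803.06140

\bibitem{RS}
Rabin, M.O., Scott, D.: Finite automata and their decision problems. IBM J. Res. Dev. \textbf{3} (1959) 114--125

\bibitem{Wagner}
Wagner, K.: On $\omega$-regular sets. Inf. Control \textbf{43} (1979) 123--177

\bibitem{Worrell}
Worrell, J.: Revisiting the equivalence problem for finite multitape automata. In: ICALP (2013). arXiv:1303.6704

\end{thebibliography}

\end{document}
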